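\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tphi}{\widetilde{\varphi}}
\newcommand{\uT}{\underline{\Theta}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Envelopes of the Minimum-Relative-Entropy Region\\ for Ferromagnetic Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yu proved that the lower increasing envelope of the minimum-relative-entropy region is convex for a doubly symmetric pair of bits. We prove that it is convex for every ferromagnetic Ising source, with any number of terminals, on any graph and at any temperature. This gives a multi-terminal form of the Ordentlich--Polyanskiy--Shayevitz conjecture on forward small-set expansion, a rearrangement inequality for any number of functions on the Hamming cube with polynomial loss, and the exact hypercontractivity region of these sources. Conversely, external fields and frustration destroy convexity at high temperature, and we determine all sources of at most three bits with a convex envelope. Concavity of the upper envelope holds for all couplings on a graph exactly when the graph is a forest. We also evaluate the lower envelope of every ferromagnetic Potts source and the small-set expansion exponent of the $q$-ary symmetric source. The main proof shows that a Lagrangian dual becomes concave after a change of variables.
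\end{abstract}

\section{Introduction}

A \emph{source} is the distribution $P$ of a vector $X=(X_1,\dots,X_k)$ with full support on $\mathcal X^k$, where $\mathcal X$ is finite. It is \emph{binary} if $\mathcal X=\{-1,1\}$. Logarithms are natural, operations and inequalities on vectors are coordinatewise, and $Q_i$ is the $i$-th marginal of $Q$. Let $\DD(Q_1,\dots,Q_k)$ be the minimum of $D(Q\|P)$ over all couplings $Q$ of $Q_1,\dots,Q_k$. The \emph{minimum-relative-entropy region} consists of the points
\[
\bigl(D(Q_1\|P_1),\dots,D(Q_k\|P_k),\DD(Q_1,\dots,Q_k)\bigr).
\]
Its lower increasing envelope and its upper envelope are the functions
\begin{align*}
\tphi(s)&:=\min\{D(Q\|P): D(Q_i\|P_i)\ge s_i\text{ for all }i\},\\
\psi(s)&:=\max\{\DD(Q_1,\dots,Q_k): D(Q_i\|P_i)=s_i\text{ for all }i\}
\end{align*}
on the box $\mathcal S:=\prod_i[0,-\ln\min_xP_i(x)]$. We write $\uT$ for the lower convex envelope of $\tphi$. Both $\tphi$ and $\uT$ are nondecreasing and lower semicontinuous. Setting $s_i=0$ in $\tphi$ gives the envelope of the source with $X_i$ removed.

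For a binary source, let $\xi_i$ be $X_i$ normalized to mean $0$ and variance $1$, and put
\[
C:=(\E\,\xi_i\xi_j)_{i,j},\qquad \Lambda(h):=\ln\E\,e^{h\cdot X},\qquad
d(a):=\tfrac{1+a}2\ln(1+a)+\tfrac{1-a}2\ln(1-a).
\]
The inverse $d^{-1}$ takes values in $[0,1]$. The \emph{Ising source} with symmetric couplings $J$ and field $b$ is
\[
P_{J,b}(x)\propto\exp\Bigl(\sum_{i<j}J_{ij}x_ix_j+\sum_ib_ix_i\Bigr).
\]
Its graph has an edge $ij$ when $J_{ij}\ne0$. We call the source \emph{ferromagnetic} if all $J_{ij}\ge0$ and $b=0$. The doubly symmetric binary source (DSBS) with correlation $\rho$ is the ferromagnetic source with $k=2$ and $\tanh J_{12}=\rho$. A symmetric matrix $A$ is \emph{balanced} if there are signs $\epsilon_i$ with $\epsilon_i\epsilon_jA_{ij}\ge0$ for all $i\ne j$.

Two known results form our starting point. The first is the strong small-set expansion theorem \cite{YAC,YuBL}. Its chain-rule proof works for every $k$ and is recalled in Section~\ref{sec:cor}.

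\begin{lem}\label{lem:sse}
Let $P$ have uniform marginals. If a distribution $\mathbf Q$ on $(\mathcal X^n)^k$ satisfies $D(\mathbf Q_i\|P_i^{\otimes n})\ge ns_i$ for all $i$, then $D(\mathbf Q\|P^{\otimes n})\ge n\uT(s)$. In particular, sets $A_i\subseteq\mathcal X^n$ of density at most $e^{-ns_i}$ satisfy
$P^{\otimes n}(A_1\times\dots\times A_k)\le e^{-n\uT(s)}$.
\end{lem}

\begin{lem}[{\cite[Theorems 1 and 2]{Yu}}]\label{lem:yu}
For the DSBS, $\tphi$ is convex and $\psi$ is concave.
\end{lem}

For the DSBS, concentric Hamming balls attain the exponent $\tphi$. The two lemmas therefore show that balls are exponentially optimal, as conjectured by Ordentlich, Polyanskiy, and Shayevitz \cite{OPS}. Our main result removes the restriction to two terminals.

\begin{thm}\label{thm:main}
For every ferromagnetic source, $\tphi$ is convex on $[0,\ln2]^k$. Moreover, with $a=d^{-1}(s)$,
\begin{equation}\label{eq:formula}
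\tphi(s)=\min\{D(Q\|P):\E_QX\ge a\}=\sup_{h\ge0}\{h\cdot a-\Lambda(h)\}.
\end{equation}
\end{thm}

Convexity passes to all marginals, so some spins may be hidden. The next theorem shows that the hypotheses are needed, and it settles the question completely for two and three bits.

\begin{thm}\label{thm:converse}
If a binary source has a convex $\tphi$, then
\begin{enumerate}
\item[(a)] $C$ is balanced;
\item[(b)] $X_i$ is uniform whenever $C_{ij}\ne0$ for some $j\ne i$;
\item[(c)] $\E\,\xi_i\xi_j\xi_l=0$ for all distinct $i,j,l$.
\end{enumerate}
These conditions are sufficient for $k\le3$, but not for $k=4$. If the graph of $J$ has no isolated vertex, then $P_{\beta J,\beta b}$ has a convex $\tphi$ for all $\beta>0$ if and only if $b=0$ and $J$ is balanced.
\end{thm}

The concavity half of Lemma~\ref{lem:yu} has a much smaller range.

\begin{thm}\label{thm:upper}
If a binary source has a concave $\psi$, then $C^{-1}$ is balanced. Given a graph, $\psi$ is concave for all sources $P_{J,0}$ with that graph if and only if the graph is a forest.
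\end{thm}

For $\mathcal X=\{1,\dots,q\}$, a \emph{ferromagnetic Potts source} is $P(x)\propto\exp(\sum_{i<j}J_{ij}\one\{x_i=x_j\})$ with all $J_{ij}\ge0$. For $k=2$ it is the $q$-ary symmetric source with nonnegative correlation. Let
\[
d_q(a):=a\ln(qa)+(1-a)\ln\frac{q(1-a)}{q-1},
\]
and let $d_q^{-1}$ take values in $[1/q,1]$.

\begin{thm}\label{thm:potts}
For every ferromagnetic Potts source, with $a=d_q^{-1}(s)$,
\begin{equation}\label{eq:potts}
\tphi(s)=\min\{D(Q\|P):Q_i(1)\ge a_i\text{ for all }i\}
=\sup_{h\ge0}\Bigl\{h\cdot a-\ln\E\,e^{\sum_ih_i\one\{X_i=1\}}\Bigr\}.
\end{equation}
If $q\ge3$ and some $J_{ij}>0$, then $\tphi$ is not convex. If $k=2$, then
\begin{equation}\label{eq:star}
\uT(s)=\min\{\theta\tphi(s'):\theta\in[0,1],\ s'\in\mathcal S,\ \theta s'\ge s\}.
\end{equation}
\end{thm}

Take $(\theta,s')$ optimal in \eqref{eq:star}. Let $A_i$ consist of the strings in which at least a fraction $d_q^{-1}(s_i')$ of the first $\lceil\theta n\rceil$ symbols equal $1$. By the Chernoff bound and the method of types, these sets attain the exponent in Lemma~\ref{lem:sse}. Thus, for the $q$-ary symmetric source, concentric balls in a single block of coordinates are exponentially optimal.

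Sections~\ref{sec:main}--\ref{sec:potts} contain the proofs of the four theorems. As in \cite{Yu}, we study a Lagrangian dual. There, its stationary points are counted by reduction to one scalar equation. We show instead that the dual is concave in suitable coordinates as soon as a covariance bound holds. For ferromagnets, this bound follows from a strong form of the Griffiths--Hurst--Sherman inequality \cite{GHS}.

Theorem~\ref{thm:main} has two consequences, proved in Section~\ref{sec:cor}. Order $\{-1,1\}^n$ by the number of entries equal to $-1$, breaking ties arbitrarily. Let $f^*$ be the nonincreasing rearrangement of $f$ in this order, and let $\dist$ be the Hamming distance.

\begin{cor}\label{cor:rearr}
Let $K_{ij}:\{0,\dots,n\}\to[0,\infty)$ be nonincreasing, and put
\[
\mathcal F(f_1,\dots,f_k):=\sum_{\mathbf x_1,\dots,\mathbf x_k\in\{-1,1\}^n}\ \prod_if_i(\mathbf x_i)\prod_{i<j}K_{ij}\bigl(\dist(\mathbf x_i,\mathbf x_j)\bigr).
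\]
Then $\mathcal F(f_1,\dots,f_k)\le(2n+1)^{2^{k+1}}\mathcal F(f_1^*,\dots,f_k^*)$ for all $f_i\ge0$.
\end{cor}

For indicator functions and $K_{ij}(r)=e^{-2J_{ij}r}$, this says that concentric Hamming balls maximize $P^{\otimes n}(A_1\times\dots\times A_k)$ up to a polynomial factor, for every ferromagnetic source and all set sizes.

\begin{cor}\label{cor:hc}
Let $P$ be ferromagnetic, let $(\mathbf X_1,\dots,\mathbf X_k)\sim P^{\otimes n}$, and let $p_i\in[1,\infty)$. Then $\E\prod_if_i(\mathbf X_i)\le\prod_i\|f_i(\mathbf X_i)\|_{p_i}$ for all $n$ and all $f_i\ge0$ if and only if $C\preceq\diag(p_1,\dots,p_k)$.
\end{cor}

The case of two sets of equal size was treated by Kirshner and Samorodnitsky \cite{KS}. The $q$-stability results surveyed in \cite{YT} cover symmetric noisy observations of one hidden bit. On the sphere, the analogue of Corollary~\ref{cor:rearr} holds without loss \cite{BS}; for Gaussian versions see \cite{IM,Neeman}. For $k=2$, Corollary~\ref{cor:hc} is Bonami's condition $(p_1-1)(p_2-1)\ge\rho^2$. For general $k$, it matches the condition of Chen, Dafnis, and Paouris for Gaussian vectors \cite{CDP}. On $q$-ary alphabets, two-valued extremizers appear in the work of Wolff on hypercontractivity \cite{Wolff} and of Gu and Polyanskiy on nonlinear log-Sobolev and data-processing inequalities \cite{GP}. The latter authors also found nonconvexity for $q\ge3$ in their setting.

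We do not obtain an explicit list of all binary sources with convex $\tphi$ for $k\ge4$, although Lemma~\ref{lem:criterion} gives an exact criterion for a large class. We have not optimized the power of $n$ in Corollary~\ref{cor:rearr}, and we do not treat the function $\varphi_q$ of \cite[Theorem 3]{Yu}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $m(h):=\nabla\Lambda(h)$ and $\Sigma(h):=\nabla^2\Lambda(h)$. These are the mean and the covariance of $X$ under the tilted distribution $P(x)e^{h\cdot x-\Lambda(h)}$. Put
\[
V(t):=(1-t^2)\artanh t.
\]
Since $V'(t)=1-2t\artanh t$ decreases on $[0,1)$, the function $V$ is concave there. The proof rests on two lemmas.

\begin{lem}\label{lem:criterion}
Let $P$ be a binary source with uniform marginals such that $\Lambda(h)\le\Lambda(|h|)$ for all $h\in\R^k$. Then \eqref{eq:formula} holds, and $\tphi$ is convex if and only if
\begin{equation}\label{eq:matrix}
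\bigl(h_ih_j\Sigma_{ij}(h)\bigr)_{i,j}\preceq\diag\bigl(h_iV(m_i(h))\bigr)\qquad\text{for all }h\in(0,\infty)^k.
\end{equation}
\end{lem}

\begin{lem}\label{lem:row}
Every ferromagnetic source satisfies $\Lambda(h)\le\Lambda(|h|)$ for $h\in\R^k$, and
\begin{equation}\label{eq:row}
\sum_jh_j|\Sigma_{ij}(h)|\le V(m_i(h))\qquad\text{for all }i\text{ and all }h\in(0,\infty)^k.
\end{equation}
\end{lem}

Under \eqref{eq:row}, the right side of \eqref{eq:matrix} minus the left side is diagonally dominant with nonnegative diagonal. Hence \eqref{eq:row} implies \eqref{eq:matrix}, and Theorem~\ref{thm:main} follows from the lemmas.

\subsection{Proof of Lemma \ref{lem:criterion}}

The second equality in \eqref{eq:formula} follows from the minimax theorem and the identity $\min_Q\{D(Q\|P)-h\cdot\E_QX\}=-\Lambda(h)$. Since $D(Q_i\|P_i)=d(\E_QX_i)$, the common value is at least $\tphi(s)$. Conversely, let $Q$ be feasible for $\tphi(s)$, and choose signs with $\epsilon_i\E_QX_i\ge a_i$. For $h\ge0$,
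\[
D(Q\|P)\ge(\epsilon h)\cdot\E_QX-\Lambda(\epsilon h)\ge h\cdot a-\Lambda(h).
\]
This proves \eqref{eq:formula}. As a function of $a$, the supremum is finite, convex and lower semicontinuous on the polytope $[0,1]^k$. It is therefore continuous, and so is $\tphi$.

Assume \eqref{eq:matrix}. Its diagonal entries force $m_i(h)>0$. By continuity, \eqref{eq:matrix} and $m(h)\ge0$ hold for all $h\ge0$. For fixed $\lambda\ge0$, define
\[
G(y):=\Lambda(\lambda y)-\sum_i\lambda_i\ln\cosh y_i,\qquad y\in(0,\infty)^k.
\]
We claim that $G$ is concave in the coordinates $r_i:=d(\tanh y_i)\in(0,\ln2)$. Write $t=\tanh y$, $h=\lambda y$ and $m=m(h)$. Then
\[
\frac{\partial G}{\partial y_i}=\lambda_i(m_i-t_i),\qquad
\frac{dr_i}{dy_i}=V(t_i),\qquad
\frac{d^2r_i}{dy_i^2}=\frac{V'(t_i)V(t_i)}{y_i}.
\]
The chain rule gives
\[
y_iy_jV(t_i)V(t_j)\frac{\partial^2G}{\partial r_i\partial r_j}
=h_ih_j\Sigma_{ij}(h)-\one\{i=j\}\,h_i\bigl[V(t_i)+V'(t_i)(m_i-t_i)\bigr].
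\]
By the concavity of $V$, the bracket is at least $V(m_i)$. So this matrix is negative semidefinite by \eqref{eq:matrix}, and the claim follows.

Now fix $s\in(0,\ln2)^k$, so that $a\in(0,1)^k$. Since $\Lambda(h)\ge\sum_ih_i+\ln P(1,\dots,1)$, the supremum in \eqref{eq:formula} is attained at some $h^*\ge0$. At this point $m_i(h^*)\ge a_i$, with equality if $h_i^*>0$. Choose
\[
y_i^*:=\artanh m_i(h^*)>0,\qquad\lambda_i:=h_i^*/y_i^*.
\]
Then $y^*$ is a stationary point of $G$, and by the claim it is a global maximizer. Take any $s'\in(0,\ln2)^k$, and put $a'=d^{-1}(s')$ and $y'=\artanh a'$. From \eqref{eq:formula} and the identity $d(\tanh y)=y\tanh y-\ln\cosh y$,
\[
\tphi(s')\ge(\lambda y')\cdot a'-\Lambda(\lambda y')=\lambda\cdot s'-G(y')\ge\lambda\cdot s'-G(y^*).
\]
For $s'=s$ both inequalities are equalities, because $y_i'=y_i^*$ whenever $\lambda_i>0$. Thus $\tphi$ has a supporting hyperplane at every point of the open box. It is convex there, and by continuity on the closed box.

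Conversely, assume that $\tphi$ is convex, and let $h\in(0,\infty)^k$. The function $\Lambda$ is strictly convex, and changing the sign of $h_i$ does not increase it. Hence $m_i(h)>0$. For $a$ near $m(h)$, the supremum in \eqref{eq:formula} is the Legendre transform of $\Lambda$, whose gradient and Hessian at $m(h)$ are $h$ and $\Sigma(h)^{-1}$. Since $d''/d'=1/V$, the Hessian of $\tphi$ at $d(m(h))$ is congruent to $\Sigma(h)^{-1}-\diag(h_i/V(m_i(h)))$. The positive semidefiniteness of this matrix is equivalent to \eqref{eq:matrix}.

\subsection{Proof of Lemma \ref{lem:row}}

Write $X_A=\prod_{i\in A}X_i$. We use two classical inequalities.
\begin{itemize}
\item \emph{Griffiths' comparison inequality} \cite{Ginibre,FV}: if $|J'|\le J$ and $|b'|\le b$ entrywise, then $|\E_{J',b'}X_A|\le\E_{J,b}X_A$ for every $A$.
\item \emph{The FKG inequality} \cite{FKG}: if $\nu$ is a positive distribution on the subsets of a finite set and $\ln\nu$ is supermodular, then nondecreasing functions are nonnegatively correlated under $\nu$.
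\end{itemize}
The first gives $\E X_A\ge0$. So $\Lambda(h)\le\Lambda(|h|)$ follows from the expansion
\begin{equation}\label{eq:expand}
e^{\Lambda(h)}=\Bigl(\prod_i\cosh h_i\Bigr)\sum_A\E[X_A]\prod_{i\in A}\tanh h_i.
\end{equation}

Next we show that for nonnegative couplings and all $j,l$, possibly equal,
\begin{equation}\label{eq:cov}
0\le\Cov_{J,b}(X_j,X_l)\le\Cov_{J,b'}(X_j,X_l)\qquad\text{whenever }|b'|\le b.
\end{equation}
The argument is Lebowitz's duplication method \cite{Lebowitz}, and we claim no novelty for this step. For a set $T$ of indices, let $Z(T,b)$ and $\langle\cdot\rangle_{T,b}$ be the partition function and the expectation of the Ising model on $T$ with couplings $2J$ and field $2b$. For $v\notin T$,
\[
\frac{Z(T\cup\{v\},b)}{Z(T,b)}=\Bigl\langle2\cosh\Bigl(2b_v+2\sum_{w\in T}J_{vw}X_w\Bigr)\Bigr\rangle_{T,b}.
\]
Expand $\cosh$ in its power series and apply Griffiths' inequality term by term. A model on $T'\subseteq T$ can be viewed as a model on $T$ with some couplings and fields set to zero, so
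\begin{equation}\label{eq:ratio}
\frac{Z(T'\cup\{v\},b')}{Z(T',b')}\le\frac{Z(T\cup\{v\},b)}{Z(T,b)}\qquad\text{for }T'\subseteq T,\ v\notin T,\ |b'|\le b.
\end{equation}

Let $X,X'$ be independent with distribution $P_{J,b}$, and let $U=\{v:X_v\ne X_v'\}$. In the sum of the two Hamiltonians, the couplings between $U$ and $U^c$ cancel, and so do the fields on $U$. Hence $U$ has distribution $\nu_b(U)\propto Z(U,0)Z(U^c,b)$, and
\[
\Cov_{J,b}(X_j,X_l)=\tfrac12\E(X_j-X_j')(X_l-X_l')=2\E_{\nu_b}c(U),\qquad
c(U):=\one\{j,l\in U\}\langle X_jX_l\rangle_{U,0}.
\]
The same holds for $b'$. By Griffiths' inequality, $c$ is nonnegative and nondecreasing. By \eqref{eq:ratio} with equal fields, $\ln Z(\cdot,0)$ and $\ln Z(\cdot,b)$ are supermodular, and hence so is $\ln\nu_b$. By \eqref{eq:ratio} with $T'=T$, the ratio $\nu_{b'}/\nu_b$ is nondecreasing in $U$. The FKG inequality now gives $\E_{\nu_{b'}}c\ge\E_{\nu_b}c$, which proves \eqref{eq:cov}.

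Finally, fix $i$ and $h\ge0$, and let $u(t):=\artanh m_i(th)$ for $t\ge0$. Let $W$ be the log-partition function of the model with spin $i$ deleted, as a function of the field. With $h'=(h_j)_{j\ne i}$ and $g=(J_{ij})_{j\ne i}$, conditioning on $X_i$ gives
\[
u(t)=th_i+\tfrac12\bigl[W(th'+g)-W(th'-g)\bigr].
\]
Since $|th'-g|\le th'+g$, inequality \eqref{eq:cov} for the smaller model yields
\[
u''(t)=\tfrac12\sum_{j,l\ne i}h_jh_l\bigl[\Cov_{J,\,th'+g}(X_j,X_l)-\Cov_{J,\,th'-g}(X_j,X_l)\bigr]\le0.
\]
Also $u(0)=0$, so $u'(1)\le u(1)$. This reads $\sum_jh_j\Sigma_{ij}(h)\le V(m_i(h))$. As $\Sigma_{ij}(h)\ge0$ by \eqref{eq:cov}, we obtain \eqref{eq:row}.

\section{Proof of Theorem \ref{thm:converse}}\label{sec:converse}

Parametrize the marginals by $\delta_i=\E_{Q_i}\xi_i$, and let $\gamma_i=\E\,\xi_i^3$. Then $\xi_i^2=1+\gamma_i\xi_i$, and $\gamma_i=0$ exactly when $X_i$ is uniform. The matrix $C$ is positive definite because $P$ has full support. As functions of $\delta$, the quantities $\DD$ and $D(Q_i\|P_i)$ are the Legendre transforms of the cumulant generating functions of $\xi$ and $\xi_i$. Therefore
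\begin{equation}\label{eq:taylor}
\begin{split}
\DD(Q_1,\dots,Q_k)&=\tfrac12\delta^\top C^{-1}\delta-\tfrac16\E(\delta^\top C^{-1}\xi)^3+O(\|\delta\|^4),\\
D(Q_i\|P_i)&=\tfrac12\delta_i^2-\tfrac16\gamma_i\delta_i^3+O(\delta_i^4).
\end{split}
\end{equation}
In particular $\tphi(\varepsilon s)=O(\varepsilon)$, and by Pinsker's inequality the optimizers have $\delta=O(\sqrt\varepsilon)$. So for $s\ge0$,
\begin{align}
\varphi_0(s)&:=\lim_{\varepsilon\downarrow0}\tphi(\varepsilon s)/\varepsilon=\min\{\tfrac12\delta^\top C^{-1}\delta:\delta_i^2\ge2s_i\text{ for all }i\},\label{eq:phi0}\\
\psi_0(s)&:=\lim_{\varepsilon\downarrow0}\psi(\varepsilon s)/\varepsilon=\max\{\tfrac12\delta^\top C^{-1}\delta:\delta_i^2=2s_i\text{ for all }i\}.\label{eq:psi0}
\end{align}
If $\tphi$ is convex, then $\varphi_0$ is convex, and $\tphi\ge\varphi_0$ because $\tphi(0)=0$. We need two more lemmas, proved below.

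\begin{lem}\label{lem:frustration}
Let $A$ be a symmetric matrix that is not balanced. There are a principal submatrix $A_T$ and a diagonal matrix $\Delta$ such that $M:=\Delta-A_T\succeq0$ and the cone $\{(w_i^2)_{i\in T}:Mw=0\}$ is not convex.
\end{lem}

\begin{lem}\label{lem:three}
Every source $P(x)=\frac18(1+\sum_{i<j}C_{ij}x_ix_j)$ on three bits with all $C_{ij}\ge0$ satisfies \eqref{eq:row}.
\end{lem}

\emph{Necessity of (a).} Suppose that $\tphi$ is convex and $C$ is not balanced. Apply Lemma~\ref{lem:frustration} to $C$, and remove the terminals outside $T$. Then $C^{-1}-\Delta^{-1}$ is positive semidefinite with kernel $\Delta\ker M$. By \eqref{eq:phi0}, the function $\varphi_0(s)-\sum_is_i/\Delta_{ii}$ is nonnegative, and its zero set is $\{(\delta_i^2/2)_i:\delta\in\Delta\ker M\}$. This set is not convex, which contradicts the convexity of $\varphi_0$.

\emph{Necessity of (b) and (c).} After changing signs, all $C_{ij}\ge0$. Take $h\in(0,\infty)^k$, and put $\delta=Ch$ and $\lambda_i=h_i/\delta_i$. The matrix $\diag(h_i\delta_i)-(h_ih_jC_{ij})_{i,j}$ is diagonally dominant, so $C^{-1}\succeq\diag(\lambda)$. Hence $\tphi(s)\ge\varphi_0(s)\ge\lambda\cdot s$, and so $\DD(Q_1,\dots,Q_k)\ge\sum_i\lambda_iD(Q_i\|P_i)$ for all marginals.

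Apply this at $t\delta$ for small $t$ of both signs. By \eqref{eq:taylor}, the quadratic terms on the two sides agree. The cubic terms must then agree as well:
\[
\E(h\cdot\xi)^3=\sum_i\gamma_ih_i(Ch)_i^2.
\]
This is a polynomial identity in $h$. For $i\ne j$, the coefficient of $h_i^2h_j$ gives $3\gamma_iC_{ij}=2\gamma_iC_{ij}+\gamma_jC_{ij}^2$. If $C_{ij}\ne0$, then $\gamma_i=C_{ij}\gamma_j$, and likewise $\gamma_j=C_{ij}\gamma_i$. Since $|C_{ij}|<1$, both vanish, which is (b). The right side of the identity now equals $\sum_i\gamma_ih_i^3$, and the coefficient of $h_ih_jh_l$ gives (c).

\emph{Sufficiency for $k\le3$.} By (c), $P=(\prod_iP_i)(1+\sum_{i<j}C_{ij}\xi_i\xi_j)$. A bit that is uncorrelated with all the others is thus independent of them, and it contributes an additive term $s_i$ to $\tphi$. Remove all such bits. By (a) and (b), any remaining source is, up to signs, a DSBS or a source as in Lemma~\ref{lem:three}. Theorem~\ref{thm:main} covers the first case. In the second, \eqref{eq:expand} gives $\Lambda(h)\le\Lambda(|h|)$, and Lemmas~\ref{lem:three} and~\ref{lem:criterion} give convexity.

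\emph{Insufficiency for $k=4$.} The source $(1+cx_1x_2x_3x_4)/16$ with $0<c<1$ satisfies (a)--(c) and has $\varphi_0(s)=\sum_is_i$. However, $\tphi(\ln2,\dots,\ln2)=4\ln2-\ln(1+c)$, so $\tphi\ge\varphi_0$ fails.

\emph{Ising sources.} If $b=0$ and $J$ is balanced, change signs and apply Theorem~\ref{thm:main}. Conversely, under $P_{\beta J,\beta b}$ we have $\E X_i=\beta b_i+O(\beta^2)$ and $C_{ij}=\beta J_{ij}+O(\beta^2)$ for $i\ne j$. For small $\beta$, condition (a) forces $J$ to be balanced, and (b) forces $b=0$.

\subsection{Proof of Lemma \ref{lem:frustration}}

The graph of nonzero off-diagonal entries contains a cycle with an odd number of negative entries. A shortest such cycle has no chord. Let $T=\{1,\dots,\ell\}$ be its vertices in cyclic order. After changing signs of coordinates, $A_{i,i+1}>0$ for $i<\ell$ and $A_{1\ell}<0$.

Let $v=(A_{1i})_{i=2}^\ell$, and choose a positive vector $x=(x_i)_{i=2}^\ell$ with $v\cdot x=0$. Choose $\Delta_{22},\dots,\Delta_{\ell\ell}$ so that the block $M'$ of $M$ indexed by $2,\dots,\ell$ satisfies $M'x=0$. Then
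\[
w^\top M'w=\sum_{i=2}^{\ell-1}A_{i,i+1}x_ix_{i+1}\Bigl(\frac{w_i}{x_i}-\frac{w_{i+1}}{x_{i+1}}\Bigr)^2,
\]
so $M'\succeq0$ and $\ker M'=\R x$. Hence $v=M'z$ for some $z$, and $z\notin\R x$ because $v\ne0$. Choose $\Delta_{11}$ so that $M_{11}=z^\top M'z$. The quadratic form of $M$ at $(w_1,w)$ is then $(w-w_1z)^\top M'(w-w_1z)$. Thus $M\succeq0$, and its kernel is spanned by $(0,x)$ and $(1,z)$.

If the cone were convex, it would contain $(1,x^2+z^2)$. Then $x^2+z^2=(\alpha x+z)^2$ for some real $\alpha$, that is, $(1-\alpha^2)x=2\alpha z$. This contradicts the linear independence of $x$ and $z$.

\subsection{Proof of Lemma \ref{lem:three}}

By symmetry, take $i=1$. With $t=\tanh h$, expansion \eqref{eq:expand} gives
\[
\artanh m_1(h)=h_1+\artanh w,\qquad w:=\frac{C_{12}t_2+C_{13}t_3}{1+C_{23}t_2t_3}.
\]
Since $\Sigma_{1j}=\partial m_1/\partial h_j$, inequality \eqref{eq:row} is equivalent to
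\begin{equation}\label{eq:three}
V(t_2)\Bigl|\frac{\partial w}{\partial t_2}\Bigr|+V(t_3)\Bigl|\frac{\partial w}{\partial t_3}\Bigr|\le V(w).
\end{equation}
Written out, this is
\[
V(t_2)\,|C_{12}-C_{23}wt_3|+V(t_3)\,|C_{13}-C_{23}wt_2|-(1+C_{23}t_2t_3)V(w)\le0.
\]
The point $(C_{12},C_{13},C_{23})$ lies in the polytope defined by $C_{ij}\ge0$ and $P\ge0$. This is the bipyramid with vertices $0,e_1,e_2,e_3,(1,1,1)$, and $0\le w<1$ on it. Fix $t_2,t_3$ and the value of $w$. The point is then confined to a plane section of the bipyramid, and the left side of the last display is convex on this section. It therefore suffices to prove \eqref{eq:three} on the nine edges of the bipyramid.

On the three edges at $0$, only one pair of bits is correlated. On the three edges at $(1,1,1)$, two bits coincide. All these distributions are limits of ferromagnetic sources, so Lemma~\ref{lem:row} and continuity apply.

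On $[e_1,e_2]$, $w$ is a convex combination of $t_2$ and $t_3$, and \eqref{eq:three} is the concavity of $V$.

On $[e_1,e_3]$, put $\theta=C_{23}t_2t_3/(1+C_{23}t_2t_3)$. Then $w\le(1-\theta)t_2$, $t_2\,\partial w/\partial t_2=(1-\theta)w$, and $t_3\,\partial w/\partial t_3=-\theta w$. The function
\[
\chi(t):=\frac{V(t)}t=1-\sum_{j\ge1}\frac{2t^{2j}}{4j^2-1}
\]
is concave and decreasing on $[0,1)$. Hence
\[
(1-\theta)\chi(t_2)+\theta\chi(t_3)\le(1-\theta)\chi(t_2)+\theta\chi(0)\le\chi((1-\theta)t_2)\le\chi(w).
\]
Multiplying by $w$ gives \eqref{eq:three}. The edge $[e_2,e_3]$ is symmetric.

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

Suppose that $C^{-1}$ is not balanced, and apply Lemma~\ref{lem:frustration} to it. For $s$ supported on $T$, equation \eqref{eq:psi0} gives
\[
\sum_{i\in T}\Delta_{ii}s_i-\psi_0(s)=\min\{\tfrac12\delta^\top M\delta:\delta_i^2=2s_i\text{ for }i\in T\}.
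\]
This function is nonnegative and has a nonconvex zero set. So $\psi_0$ is not concave, and neither is $\psi$.

If the graph contains a cycle, choose $J$ on it so that $-J$ is not balanced. Under $P_{\beta J,0}$ we have $(C^{-1})_{ij}=-\beta J_{ij}+O(\beta^2)$ for $i\ne j$. Hence $\psi$ is not concave for small $\beta$. If the cycle is odd, $J$ can even be taken nonnegative.

If the graph is a forest, the chain rule along its edges gives
\[
D(Q\|P)\ge\sum_{\text{edges }ij}D(Q_{ij}\|P_{ij})-\sum_i(\deg i-1)D(Q_i\|P_i),
\]
with equality when $Q$ is Markov on the forest. Given the marginals $Q_i$, the edge couplings $Q_{ij}$ can be chosen separately. Each $P_{ij}$ is a DSBS up to a sign. Its minimum relative entropy therefore depends only on $s_i$, $s_j$ and the product of the signs of the two means. On a forest, these products can also be chosen separately. Thus
\[
\psi(s)=\sum_{\text{edges }ij}\psi_{ij}(s_i,s_j)-\sum_i(\deg i-1)s_i,
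\]
where $\psi_{ij}$ is the upper envelope of $P_{ij}$. This is concave by Lemma~\ref{lem:yu}.

\section{Proof of Theorem \ref{thm:potts}}\label{sec:potts}

Call a distribution $R$ on $\{1,\dots,q\}$ a \emph{spike} if $R(1)\ge R(2)=\dots=R(q)$. For any $R$, let $R^\sharp$ be the unique spike with the same entropy.

\begin{lem}\label{lem:spike}
If $R$ is a random distribution taking finitely many values, then $H(\E R^\sharp)\le H(\E R)$.
\end{lem}

For $k=2$, let $\bar P$ be the distribution of the indicators $Z_i=\one\{X_i=1\}$. For $a\in[0,1]^2$, let $\bar\DD(a)$ be the minimum of $D(Q\|\bar P)$ subject to $\E_QZ=a$. This equals the minimum of $D(Q\|P)$ subject to $Q_i(1)=a_i$. Put
\[
L(a):=\bar\DD(a)-\lambda_1d_q(a_1)-\lambda_2d_q(a_2).
\]

\begin{lem}\label{lem:minimizers}
Let $k=2$, $J_{12}>0$ and $\lambda_1,\lambda_2>0$. Let $\mathcal M$ be the set of global minimizers of $L$ that lie in $[1/q,1]^2$. If $\lambda_i\ge1$, then $a_i=1$ for all $a\in\mathcal M$. If $\lambda_1,\lambda_2<1$, then $\mathcal M$ has at most one point other than $(1/q,1/q)$.
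\end{lem}

We deduce the theorem first and prove the lemmas afterwards.

\emph{Proof of \eqref{eq:potts}.} The second equality follows from the minimax theorem, and ``$\le$'' in the first follows from data processing. For ``$\ge$'' we use the Fortuin--Kasteleyn expansion \cite{FK}. Multiplying out the factors $1+(e^{J_{ij}}-1)\one\{x_i=x_j\}$ gives $P=\sum_\pi\mu(\pi)P^\pi$. Here $\mu$ is a distribution on the partitions of $\{1,\dots,k\}$, and $P^\pi$ assigns an independent uniform symbol to each block of $\pi$.

Let $Q$ be feasible for $\tphi(s)$, and let $(\Pi,X)$ have distribution $Q(x)\mu(\pi)P^\pi(x)/P(x)$. Let $\mu'$ be the distribution of $\Pi$, and let $R_{\pi,B}$ be that of the symbol on the block $B$ given $\Pi=\pi$. The chain rule and the subadditivity of entropy give
\[
D(Q\|P)\ge D(\mu'\|\mu)+\E\sum_{B\in\Pi}\bigl(\ln q-H(R_{\Pi,B})\bigr).
\]
Define $Q'$ by drawing $\Pi\sim\mu'$ and assigning independent symbols with distributions $R_{\Pi,B}^\sharp$ to its blocks. By data processing, $D(Q'\|P)$ is at most the right side above. If $B(i)$ is the block containing $i$, then $Q_i=\E R_{\Pi,B(i)}$ and $Q_i'=\E R_{\Pi,B(i)}^\sharp$. So $Q_i'$ is a spike, and $H(Q_i')\le H(Q_i)\le\ln q-s_i$ by Lemma~\ref{lem:spike}. Hence $Q_i'(1)\ge a_i$, as required.

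\emph{Nonconvexity.} Suppose that $J_{12}>0$. By the expansion above, $(X_1,X_2)$ is a two-terminal Potts source with positive coupling, so we may take $k=2$. The indicators have correlation $\rho\in(0,1)$ and normalized third moment $\gamma=(q-2)/\sqrt{q-1}$. The function $\bar\DD$ is convex and symmetric, and it vanishes at $(1/q,1/q)$. So \eqref{eq:potts} gives $\tphi(\sigma,\sigma)=\bar\DD(d_q^{-1}(\sigma),d_q^{-1}(\sigma))$. By \eqref{eq:taylor},
\[
\tphi(\sigma,\sigma)=\frac{2\sigma}{1+\rho}-\frac{\gamma\rho(1-\rho)}{3(1+\rho)^3}(2\sigma)^{3/2}+O(\sigma^2).
\]
For $q\ge3$ this falls below its tangent at $\sigma=0$, so $\tphi$ is not convex.

\emph{Proof of \eqref{eq:star}.} If $J_{12}=0$, then $\tphi$ is linear and there is nothing to prove. Let $J_{12}>0$, and denote the right side of \eqref{eq:star} by $\Phi(s)$. The function $\Phi$ is nondecreasing and lower semicontinuous, and $\Phi\ge\uT$. Since $\uT$ is continuous, it suffices to show $\Phi(s)\le\uT(s)$ at interior points $s$. Note that $\uT(s)\ge\max(s_1,s_2)$, with equality on both axes.

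Suppose first that $\uT(s)>\max(s_1,s_2)$, and let $\lambda$ be a subgradient of $\uT$ at $s$. Comparison with $(s_1,0)$ and $(0,s_2)$ shows that $\lambda_1,\lambda_2>0$. The point $(s,\uT(s))$ is a convex combination of points $(s',\tphi(s'))$, where each $s'$ minimizes $\tphi(s')-\lambda\cdot s'$. For each such $s'$, the point $d_q^{-1}(s')$ lies in $\mathcal M$. Indeed, $\bar\DD(a)\ge\tphi(d_q(a))$ for all $a$, so $\min L\ge\tphi(s')-\lambda\cdot s'$. By \eqref{eq:potts}, $\tphi(s')=\bar\DD(a)$ for some $a\ge d_q^{-1}(s')$. As $\lambda>0$, this $a$ must equal $d_q^{-1}(s')$ and minimize $L$.

Since $s$ is interior, Lemma~\ref{lem:minimizers} rules out $\lambda_i\ge1$, and it then leaves only one nonzero $s'$. Thus $(s,\uT(s))=\theta(s',\tphi(s'))$ for some $\theta\in(0,1]$, and $\Phi(s)\le\uT(s)$.

By symmetry, the remaining case is $\uT(s)=s_1$. If $D(Q\|P)=D(Q_1\|P_1)=D(Q_2\|P_2)$, then $Q/P$ is a function of $x_1$ alone and of $x_2$ alone, so $Q=P$. Hence $\tphi(s')>(s_1'+s_2')/2$ for $s'\ne0$, and consequently $\uT(s_1,s_1)>s_1$. The largest $t^*$ with $\uT(s_1,t^*)=s_1$ therefore lies in $[s_2,s_1)$. For $t\in(t^*,s_1)$, the first case gives $\Phi(s)\le\Phi(s_1,t)=\uT(s_1,t)$. Letting $t\downarrow t^*$ finishes the proof.

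\subsection{Proof of Lemma \ref{lem:spike}}

Sakai and Iwata \cite[Theorem 1]{SI} proved that $\sum_xg(x)^\alpha\le\sum_xg^\sharp(x)^\alpha$ for every distribution $g$ and every $\alpha>0$. Take $g=\E R$. The lemma is trivial if $g$ is uniform or a point mass, so assume $g^\sharp(1)>g^\sharp(2)>0$.

Let $R_0$ be a distribution on the support of $g$ with $0<H(R_0)<\ln q$. Then $R_0^\sharp\propto(g^\sharp)^\alpha$ for some $\alpha>0$, and Gibbs' inequality gives
\[
H(R_0)+\alpha\sum_xR_0(x)\ln g(x)\le\ln\sum_xg(x)^\alpha\le\ln\sum_xg^\sharp(x)^\alpha
=H(R_0^\sharp)+\alpha\sum_xR_0^\sharp(x)\ln g^\sharp(x).
\]
So $-\sum R_0^\sharp\ln g^\sharp\le-\sum R_0\ln g$. By continuity, this holds for every $R_0$ on the support of $g$. Averaging over the values of $R$, we get $H(\E R^\sharp)\le-\sum(\E R^\sharp)\ln g^\sharp\le H(g)$.

\subsection{Proof of Lemma \ref{lem:minimizers}}

Let $\lambda_1\ge1$ and $a\in\mathcal M$. The coupling $Q$ that attains $\bar\DD(a)$ minimizes $\mathcal L(Q):=D(Q\|\bar P)-\sum_i\lambda_iD(Q_i\|\bar P_i)$. Conditioning on $Z_1$ gives
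\[
\sum_zQ_1(z)\,\mathcal L\bigl(Q(\cdot\mid Z_1=z)\bigr)=\mathcal L(Q)+(1-\lambda_1)H_Q(Z_1)-\lambda_2I_Q(Z_1;Z_2).
\]
By minimality, $Z_1$ and $Z_2$ are independent under $Q$. For $a\in(0,1)^2$, however, the optimal coupling has the form $Q\propto\bar Pe^{h\cdot z}$, which is not a product. So $a_1=1$ or $a_2=1$. The function $L(a_1,1)=(1-\lambda_1)d_q(a_1)-J_{12}a_1+\text{const}$ is strictly decreasing on $[1/q,1]$, so $a_1=1$ in both cases. The case $\lambda_2\ge1$ is symmetric.

Now let $\lambda_1,\lambda_2<1$. The product coupling bounds $\bar\DD(a)$ from above by $d_q(a_1)+d_q(a_2)$ plus a polynomial in $a$, with equality when $a_1=1$ or $a_2=1$. Since $d_q'(1^-)=+\infty$, no minimizer has $a_i=1$. All points of $\mathcal M$ are therefore stationary.

Parametrize $a\in(0,1)^2$ by $h=\nabla\bar\DD(a)\in\R^2$. The marginals of $Q\propto\bar Pe^{h\cdot z}$ satisfy
\[
d_q'(a_1)=h_1+f(h_2),\qquad d_q'(a_2)=h_2+f(h_1),\qquad
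f(x):=\ln\frac{1-p_1+p_1e^x}{1-p_0+p_0e^x},
\]
where $p_z=\bar P(Z_2=1\mid Z_1=z)$, so that $p_1>p_0$ and $f$ is increasing. Put $c_i=\lambda_i/(1-\lambda_i)$ and $\tau(x)=c_1f(c_2f(x))$. The equation $\partial L/\partial a_2=0$ defines the curve $h=(x,c_2f(x))$. Along this curve $da_1/dx>0$, and
\[
\frac{dL}{dx}=(1-\lambda_1)\bigl(x-\tau(x)\bigr)\frac{da_1}{dx}.
\]
A point of $\mathcal M$ other than $(1/q,1/q)$ corresponds to a fixed point $x=\lambda_1d_q'(a_1)>0$ of $\tau$. If there were two such points, Rolle's theorem would give a further fixed point between them. Together with $0$, the map $\tau$ would have four fixed points.

We exclude this with the Schwarzian derivative $\mathsf Sf=(\ln f')''-\frac12((\ln f')')^2$, a standard tool for counting fixed points \cite{Singer}. We have
\[
f'(x)=\frac{(p_1-p_0)e^x}{(1-p_1+p_1e^x)(1-p_0+p_0e^x)},
\]
so $(\ln f')''<0$ and $\mathsf Sf<0$. The rule $\mathsf S(g\circ f)=((\mathsf Sg)\circ f)(f')^2+\mathsf Sf$ gives $\mathsf S\tau<0$. Since $((\tau')^{-1/2})''=-\frac12(\tau')^{-1/2}\mathsf S\tau$, the function $(\tau')^{-1/2}$ is strictly convex. Thus $\tau'=1$ has at most two solutions, and $\tau$ has at most three fixed points.

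\section{Proofs of Lemma \ref{lem:sse} and the Corollaries}\label{sec:cor}

\subsection{Proof of Lemma \ref{lem:sse}}

View a sample from $\mathbf Q$ as a $k\times n$ array. Let $Q^{(t)}$ be the conditional distribution of column $t$ given the earlier columns, and let $s_i^{(t)}=D(Q_i^{(t)}\|P_i)$. Since conditioning reduces entropy, $\sum_t\E s_i^{(t)}\ge D(\mathbf Q_i\|P_i^{\otimes n})\ge ns_i$. The chain rule and Jensen's inequality give
\[
D(\mathbf Q\|P^{\otimes n})=\sum_t\E D(Q^{(t)}\|P)\ge\sum_t\E\,\uT(s^{(t)})\ge n\uT(s).
\]
For nonempty sets, take $\mathbf Q=P^{\otimes n}(\cdot\mid A_1\times\dots\times A_k)$.

\subsection{Proof of Corollary \ref{cor:rearr}}

By decomposing into level sets, we may assume that $f_i=\one_{A_i}$ with $A_i\ne\emptyset$, and that $K_{ij}(r)=\one\{r\le r_{ij}\}$ with $r_{ij}\ge0$. Put $N=\mathcal F(f_1,\dots,f_k)$, which we may assume positive. Let $s_i=\ln2-\frac1n\ln|A_i|$ and $\mathcal Q=\{Q:\E_QX\ge d^{-1}(s)\}$.

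For $J\ge0$, write $P_{J,0}(x)=Z_J^{-1}\exp(-2\sum_{i<j}J_{ij}\one\{x_i\ne x_j\})$. Each tuple counted by $N$ has probability at least $Z_J^{-n}\exp(-2\sum_{i<j}J_{ij}r_{ij})$. Lemma~\ref{lem:sse} and Theorem~\ref{thm:main} therefore give
\[
\frac{\ln N}n\le\max_{Q\in\mathcal Q}\Bigl\{H(Q)+2\sum_{i<j}J_{ij}\Bigl(\frac{r_{ij}}n-Q(X_i\ne X_j)\Bigr)\Bigr\}.
\]
Take the infimum over $J\ge0$ and apply the minimax theorem. We obtain $Q\in\mathcal Q$ with $N\le e^{nH(Q)}$ and $nQ(X_i\ne X_j)\le r_{ij}$ for all $i<j$.

Consider the $k\times n$ arrays in which each column $x\ne(1,\dots,1)$ occurs $n_x=\lfloor nQ(x)\rfloor$ times, and the all-one column fills the remaining places. Rows $i$ and $j$ are within distance $r_{ij}$. Row $i$ lies in the ball of radius $nQ_i(-1)\le n/2$ about the all-one string. This ball has at most $e^{nH(Q_i)}\le|A_i|$ points, so $f_i^*=1$ on it. Each such array thus contributes $1$ to $\mathcal F(f_1^*,\dots,f_k^*)$.

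The number of these arrays is at least $(n+1)^{-2^k}\exp(n\ln n-\sum_xn_x\ln n_x)$. Rounding $y=nQ(x)$ down increases $y\ln y$ by at most $1/e$. For the all-one column, the increase is at most $2^k(1+\ln n)$. Since $e^{1+1/e}<4$, there are at least $(4n(n+1))^{-2^k}e^{nH(Q)}\ge(2n+1)^{-2^{k+1}}N$ arrays.

\subsection{Proof of Corollary \ref{cor:hc}}

By entropic duality \cite{CC}, the inequality for a given $n$ holds for all $f_i\ge0$ if and only if $D(\mathbf Q\|P^{\otimes n})\ge\sum_iD(\mathbf Q_i\|P_i^{\otimes n})/p_i$ for all $\mathbf Q$. By Lemma~\ref{lem:sse}, this holds for all $n$ if and only if $\tphi(s)\ge\sum_is_i/p_i$ on $\mathcal S$. Since $\tphi$ is convex and $\tphi(0)=0$, we may replace $\tphi$ by $\varphi_0$ in this condition. By \eqref{eq:phi0}, it becomes $C^{-1}\succeq\diag(1/p_i)$, that is, $C\preceq\diag(p_i)$.

\end{document}
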